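\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\Law}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title[A lacunary mark determines mass partitions]
{A lacunary mark determines random mass partitions and
\texorpdfstring{$\Xi$}{Xi}-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach iid real marks $X_j$ to the masses $P_j$ of an independent random
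mass partition.  Lenzi proved that, for a suitable fixed mark distribution,
the map from the law of $P$ to the law of $\sum_jP_jX_j$ is an affine
topological embedding.  We give a short elementary proof.  The mark is an
integer-valued compound Poisson variable whose jumps lie on widely separated
scales, as in Doeblin's universal laws.  Two different laws of $P$ first
disagree on products of power sums at some degree, and Taylor's formula to
that degree, at the right scales, distinguishes the two characteristic
functions.  The same construction gives determining marks in $L^q$ for any
prescribed finite $q$.  We also shorten the accompanying recovery of a
$\Xi$-coalescent from its law at one time, by taking a matrix logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A mass partition is a point of the Kingman simplex
\[
 \K=\Bigl\{p_1\ge p_2\ge\cdots\ge0:\sum_{j\ge1}p_j\le1\Bigr\},
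\]
a compact subset of $[0,1]^{\N}$, where $\N=\{1,2,\ldots\}$.  All spaces of
measures carry the weak topology, so the space $\cP(\K)$ of probability laws
on $\K$ is compact and metrizable.  For an integrable real random variable
$X$, called the mark, define
\[
 T_X:\cP(\K)\longrightarrow\cP(\R),\qquad
 T_X(\mu)=\Law\Bigl(\sum_{j\ge1}P_jX_j\Bigr).
\]
Here $P\sim\mu$, and the $X_j$ are iid copies of $X$ independent of $P$.
The sum is well defined because $\E\sum_jP_j|X_j|\le\E|X|$.  Following
Lenzi~\cite{Lenzi2026}, a centered mark is \emph{determining} when $T_X$ is
injective.

For partitions of total mass one, Pitman~\cite[Corollary~9]{Pitman2018}
recovers $\mu$ from the laws $T_X(\mu)$ as $X$ runs through all finitely
supported marks.  Bj\"ornberg et~al.~\cite{BMMU2020} show that one
asymmetric Bernoulli mark suffices among residual-allocation models with iid
factors.  They also present Holroyd's example, in which all Bernoulli marks
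together fail.  The existence of a single determining mark is the main
theorem of Lenzi~\cite[Theorem~1.1]{Lenzi2026}.  Our purpose is to give a
simpler proof of it.  In the following statement only the last sentence is
new.

\begin{theorem}[A determining mark]\label{thm:main}
One can choose a mark $X_*$ for which $T_{X_*}:\cP(\K)\to\cP(\R)$ is an
affine topological embedding, and which is nonconstant, symmetric, centered
and infinitely divisible, with
\[
 \E|X_*|^{3/2}<\infty,\qquad \E|X_*|^q=\infty\quad(q>3/2).
\]
The mark can be taken compound Poisson and integer-valued.
\end{theorem}

Finitely supported marks are never determining
\cite[Section~5]{Lenzi2026}, so the support of our mark has the smallest
possible cardinality.

The proof in \cite{Lenzi2026}, the only earlier one we know, uses an
infinite convolution of stable laws.  Their indices are rationally
independent, a device also used by Lin~\cite{Lin2015} for exchangeable
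sequences.  The characteristic function of the marked sum is expanded over
multiindices in infinitely many variables.  The resulting exponents
accumulate, and are separated by a uniqueness theorem for Laplace transforms
of signed measures.  This gives the joint law of a sequence of fractional
power sums, from which the masses are recovered by analytic continuation of
a Dirichlet series.

We avoid these steps by looking for just one nonzero term.  If
$\mu\ne\mu'$, there is a least $n$ such that $\sigma=\mu-\mu'$ fails to
annihilate some product of $n$ even power sums.  For a symmetric compound
Poisson mark, the characteristic functions of the two marked sums differ by
$\int e^{-\Psi_u}\dd\sigma$, where $\Psi_u$ lies in the closed linear span
of the even power sums.  The terms of degree below $n$ in the exponential
series therefore vanish exactly:
\[
 \int e^{-\Psi_u}\dd\sigma
 =\frac{(-1)^n}{n!}\int\Psi_u^n\dd\sigma+O(\|\Psi_u\|_\infty^{n+1})
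 \qquad(u\to0).
\]
It is enough that, along some sequence $u\to0$, the direction of $\Psi_u$
approach that of a function $G$ with $\int G^n\dd\sigma\ne0$.  Countably
many candidates $G$ suffice for all $\sigma$, and we place each of them at
infinitely many widely separated scales of the L\'evy measure.

This way of packing countably many L\'evy measures into one is due to
Doeblin~\cite{Doeblin1940}, who used it to construct a law in the domain of
partial attraction of every infinitely divisible law; see
Feller~\cite[Section~XVII.9]{Feller1971}.  The framework of conditional
characteristic functions, power sums and compactness is that of
\cite{Lenzi2026}.  What we add is the combination of Doeblin's construction
with the least-degree argument.  It produces a different mark, and says
nothing about the particular stable convolution of \cite{Lenzi2026}.

Changing one parameter in the construction also gives
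\cite[Theorem~1.2]{Lenzi2026}, again with integer values.

\begin{theorem}[Higher moments]\label{thm:moments}
Given $q\in(0,\infty)$, the map $T_X$ is an affine topological embedding for
some integer-valued compound Poisson mark $X\in L^q$ that is nonconstant,
symmetric and centered.
\end{theorem}

The application to coalescents rests on a separate result,
\cite[Theorem~1.3]{Lenzi2026}.  For a finite nonnegative measure $\Xi$ on
$\K$, run the $\Xi$-coalescent of Schweinsberg~\cite{Schweinsberg2000} from
singletons, and write $P^\Xi(t)\in\K$ for its ranked block frequencies at
time $t$.

\begin{theorem}[Recovery of $\Xi$ at one time]\label{thm:xi}
Fix $t>0$.  Then $\Xi\mapsto\Law(P^\Xi(t))$ embeds the finite nonnegative
measures on $\K$ topologically in $\cP(\K)$.
\end{theorem}

The original proof recovers the rates by induction on the sample size and
variation of constants.  We observe that the law at time $t$ gives the whole
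transition matrix of each finite restriction, whose logarithm then gives
the generator.

Section~\ref{sec:operator} computes $T_X$ for compound Poisson marks, and
Section~\ref{sec:mark} proves Theorem~\ref{thm:main}.  These two sections
contain the entire proof of the main theorem.
Section~\ref{sec:xi} proves Theorem~\ref{thm:xi}, and
Appendix~\ref{app:moments} proves Theorem~\ref{thm:moments}.  No result of
\cite{Lenzi2026} is used in the proofs.

\section{The observation operator for compound Poisson marks}
\label{sec:operator}

Let $C(\K)$ be the space of real continuous functions on $\K$, with the
supremum norm $\|\cdot\|$.  Since $p_j\le1/j$, the power sums
\[
 V_k(p)=\sum_{j\ge1}p_j^k,\qquad k=2,3,\ldots,
\]
converge uniformly.  Hence $V_k\in C(\K)$, and $0\le V_k\le1$.  The next
fact is classical; compare \cite{Kingman1978,Petrov2009}.

\begin{lemma}[Density of power-sum polynomials]\label{lem:density}
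If $S\subset\{2,3,\ldots\}$ is infinite, the polynomials in
$(V_k)_{k\in S}$ are dense in $C(\K)$.
\end{lemma}

\begin{proof}
We have $p_i^k\le V_k(p)-\sum_{j<i}p_j^k\le p_i^{k-1}$.  Taking $k$th roots
and letting $k\to\infty$ in $S$ determines $p_1,p_2,\ldots$ in turn.  Thus
these power sums separate points, and the Stone--Weierstrass theorem
applies.
\end{proof}

Let $\cE$ be the closed linear span of $V_2,V_4,V_6,\ldots$ in $C(\K)$.  For
$x\in\R$, put
\begin{equation}\label{eq:C}
 C_x(p)=\sum_{j\ge1}(1-\cos xp_j)
       =\sum_{k\ge1}\frac{(-1)^{k+1}x^{2k}}{(2k)!}V_{2k}(p).
\end{equation}
The last series converges absolutely in norm, and
$0\le1-\cos y\le\min\{|y|,y^2\}$.  Therefore
\begin{equation}\label{eq:C-bound}
 C_x\in\cE,\qquad \|C_x\|\le\min\{|x|,x^2\}.
\end{equation}

Let $\nu$ be a nonzero measure on $\N$ with $\int x\,\nu(\dd x)<\infty$.
The \emph{mark associated with $\nu$} is $X=J_1+\cdots+J_N$, where $N$ is
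Poisson with mean $\nu(\N)$ and the $J_i$ are iid symmetric variables,
independent of $N$, with $|J_i|\sim\nu/\nu(\N)$.  It is integer-valued,
nonconstant, symmetric and infinitely divisible.  For $s\ge1$,
\begin{equation}\label{eq:moments}
 \Pp(N=1)\,\E|J_1|^s\le\E|X|^s\le\E[N^s]\,\E|J_1|^s,
\end{equation}
the upper bound being Minkowski's inequality given $N$.  In particular, $X$
is integrable and centered.

\begin{lemma}[The observed characteristic function]\label{lem:operator}
For the mark associated with $\nu$, the characteristic function of
$T_X(\mu)$ is
\begin{equation}\label{eq:cf}
 u\longmapsto\int_\K e^{-\Psi_u}\dd\mu,
 \qquad\text{where }\Psi_u=\sum_{x\in\N}\nu(\{x\})\,C_{ux}\in\cE.
\end{equation}
If $T_X$ is injective, it is an affine topological embedding.
\end{lemma}

\begin{proof}
By \eqref{eq:C-bound}, the series for $\Psi_u$ converges in norm, so
$\Psi_u\in\cE$.  We have
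$\E e^{\ii uX}=\exp\{-\int(1-\cos ux)\,\nu(\dd x)\}$.  Independence and
Tonelli's theorem give
$\E\exp\{\ii u\sum_jp_jX_j\}=e^{-\Psi_u(p)}$, and integration in $p$ proves
\eqref{eq:cf}.  This formula shows that $T_X$ is affine.  As
$e^{-\Psi_u}\in C(\K)$, L\'evy's continuity theorem shows that $T_X$ is
continuous.  Its domain is compact and its target is Hausdorff, which gives
the last assertion.
\end{proof}

\section{A determining mark from separated scales}\label{sec:mark}

A \emph{list} is a finite nonempty sequence $B$ of dyadic rationals in
$[1,2]$, with repetitions allowed.  Write $|B|$ for its length, count entries
with multiplicity in sums, and set
\[
 G_B=\frac1{|B|}\sum_{b\in B}C_b.
\]
There are countably many lists, and $\|G_B\|\le2$ for each of them.

\begin{lemma}[Detection by a list]\label{lem:list}
Let $\sigma$ be a finite signed measure on $\K$ and let $n\ge1$.  If
$\int V_{2k_1}\cdots V_{2k_n}\dd\sigma\ne0$ for some $k_1,\ldots,k_n\ge1$,
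then $\int G_B^n\dd\sigma\ne0$ for some list $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, $\int C_{b_1}\cdots C_{b_n}\dd\sigma$ is an everywhere
convergent power series in $(b_1,\ldots,b_n)$ with a nonzero coefficient.
It cannot vanish throughout $[1,2]^n$, so by continuity it is nonzero at a
dyadic point of this cube.  At that point, integrate the polarization
identity
\[
 n!\,C_{b_1}\cdots C_{b_n}
 =\sum_{\varnothing\ne I\subset\{1,\ldots,n\}}(-1)^{n-|I|}
   \Bigl(\sum_{i\in I}C_{b_i}\Bigr)^n.
\]
Some $I$ contributes a nonzero integral.  Take $B=(b_i)_{i\in I}$.
\end{proof}

Fix a sequence $B_1,B_2,\ldots$ in which every list occurs infinitely often.
Delaying its terms by inserting copies of the list $(1)$, we may assume that
$2^mb$ is an integer for every $b\in B_m$.  For $a>1$, define
\begin{equation}\label{eq:nu}
 L_m=2^{m^2},\qquad \varepsilon_m=m^{-2}L_m^{-a},\qquad
 \nu_a=\sum_{m\ge1}\frac{\varepsilon_m}{|B_m|}\sum_{b\in B_m}\delta_{bL_m}.
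\end{equation}
For $s\ge1$, the $s$th moment of $\nu_a$ is within a factor $2^s$ of
$\sum_mm^{-2}L_m^{s-a}$.  By \eqref{eq:moments}, the mark $X$ associated with
$\nu_a$ therefore satisfies
\begin{equation}\label{eq:boundary}
 \E|X|^a<\infty,\qquad \E|X|^s=\infty\quad(s>a).
\end{equation}
For the rest of this section take $a=3/2$, and let $X_*$ be this mark.

\begin{lemma}[Isolation of one scale]\label{lem:scale}
The functions $F_m=\varepsilon_m^{-1}\Psi_{1/L_m}\in\cE$ satisfy
$\|F_m-G_{B_m}\|\to0$.
\end{lemma}

\begin{proof}
Fix $m$ and put $r_l=L_l/L_m$.  By \eqref{eq:cf} and \eqref{eq:nu},
\begin{equation}\label{eq:Fm}
 F_m=\sum_{l\ge1}\frac{m^2}{l^2}\,r_l^{-a}\,
      \frac1{|B_l|}\sum_{b\in B_l}C_{br_l}.
\end{equation}
The term $l=m$ is $G_{B_m}$.  If $l\ne m$, then
$\min\{r_l,1/r_l\}\le2^{-m}$, so for $b\in[1,2]$ the bound
\eqref{eq:C-bound} gives
\[
 r_l^{-3/2}\|C_{br_l}\|
 \le4\min\{r_l^{-1/2},r_l^{1/2}\}\le4\cdot2^{-m/2}.
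\]
Summing over $l\ne m$ yields $\|F_m-G_{B_m}\|\le8m^22^{-m/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:operator} and \eqref{eq:boundary}, only injectivity
remains.  Suppose that $T_{X_*}(\mu)=T_{X_*}(\mu')$ but
$\sigma=\mu-\mu'\ne0$.  By Lemma~\ref{lem:density}, there is a least $n$
such that some product of $n$ even power sums has nonzero integral against
$\sigma$.  Since $\sigma(\K)=0$, we have $n\ge1$.  Minimality of $n$ gives
\begin{equation}\label{eq:lower}
 \int F^d\dd\sigma=0\qquad(F\in\cE,\ 0\le d<n),
\end{equation}
first for finite linear combinations of even power sums and then for their
uniform limits.  Lemma~\ref{lem:list} provides a list $B$ with
$\int G_B^n\dd\sigma\ne0$.

Now compare the two characteristic functions at $u=1/L_m$.  The functions
$F_m\in\cE$ are uniformly bounded by Lemma~\ref{lem:scale}, so Taylor's
formula and \eqref{eq:lower} give
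\[
 0=\int e^{-\varepsilon_mF_m}\dd\sigma
  =\frac{(-\varepsilon_m)^n}{n!}\int F_m^n\dd\sigma
   +O(\varepsilon_m^{n+1}).
\]
Hence $\int F_m^n\dd\sigma\to0$.  But along the infinitely many $m$ with
$B_m=B$, Lemma~\ref{lem:scale} shows that these integrals tend to
$\int G_B^n\dd\sigma\ne0$.  This is a contradiction.
\end{proof}

\section{Fixed-time recovery by a matrix logarithm}\label{sec:xi}

Let $\cS_b$ be the set of partitions of $[b]=\{1,\ldots,b\}$, with $0_b$ the
partition into singletons.  Write $\pi'\succeq\pi$ if $\pi'$ is equal to or
coarser than $\pi$.  Call $\pi$ a \emph{single pair} if it has one block of
size two and otherwise only singletons.

In the paintbox with frequencies $p\in\K$, the labels independently receive
color $j$ with probability $p_j$, and no color with the remaining
probability.  The blocks are the color classes and the uncolored singletons.
Let $R_\pi(p)$ be the probability that this partition of $[b]$ equals $\pi$.
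It is $\succeq\pi$ exactly when each nonsingleton block of $\pi$ is
monochromatic, so
\begin{equation}\label{eq:W}
 W_\pi:=\sum_{\pi'\succeq\pi}R_{\pi'}
       =\prod_{A\in\pi:\,|A|\ge2}V_{|A|}.
\end{equation}
Summation over coarsenings is a unitriangular, hence invertible, linear map
on arrays indexed by $\cS_b$, and also on arrays indexed by
$\cS_b\setminus\{0_b\}$.

We use two standard facts.  First, by
\cite[Theorem~2 and formula~(11)]{Schweinsberg2000}, the restriction
$\Pi_n^\Xi$ of the $\Xi$-coalescent to $[n]$ is the Markov chain with the
following transitions: when there are $b$ blocks, they merge according to the
pattern $\pi\in\cS_b\setminus\{0_b\}$ at rate
\begin{equation}\label{eq:rates}
 \lambda_\pi^\Xi=\Xi(\{0\})\,\1_{\{\pi\text{ is a single pair}\}}
 +\int_{\K\setminus\{0\}}\frac{R_\pi}{V_2}\dd\Xi.
\end{equation}
The first term is the Kingman component.  Denote the generator of this chain
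by $Q_n^\Xi$.  Second, the coalescent started from singletons is exchangeable
at each time, and Kingman's representation \cite{Kingman1978} gives
\begin{equation}\label{eq:Kingman}
 \Pp\{\Pi_b^\Xi(t)=\pi\}=\E R_\pi(P^\Xi(t)),\qquad\pi\in\cS_b.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:xi}]
We show that the following are equivalent for finite nonnegative measures
$\Xi,\Xi_1,\Xi_2,\ldots$ on $\K$:
\begin{enumerate}[label=(\roman*)]
\item $\Xi_m\Rightarrow\Xi$;
\item $Q_n^{\Xi_m}\to Q_n^\Xi$ for every $n$;
\item $\exp(tQ_n^{\Xi_m})\to\exp(tQ_n^\Xi)$ for every $n$;
\item $\Law(P^{\Xi_m}(t))\Rightarrow\Law(P^\Xi(t))$.
\end{enumerate}
This suffices, because the two spaces are metrizable and constant sequences
give injectivity.

(i)$\Leftrightarrow$(ii).  For $\pi\ne0_b$, formulas \eqref{eq:W} and
\eqref{eq:rates} give
$\sum_{\pi'\succeq\pi}\lambda_{\pi'}^\Xi=\int h_\pi\dd\Xi$.  Here
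$h_\pi\equiv1$ if $\pi$ is a single pair.  Otherwise $h_\pi=W_\pi/V_2$ away
from $0$, and $h_\pi(0)=0$.  In the latter case $0\le h_\pi(p)\le p_1$, since
$V_2\le p_1$ and $V_k\le p_1V_2$ for $k\ge3$.  So every $h_\pi$ is
continuous, and (i) implies (ii).  Conversely, a partition with block sizes
$2,k_1,\ldots,k_s$, where $s\ge0$ and $k_i\ge2$, has
$h_\pi=V_{k_1}\cdots V_{k_s}$.  Thus (ii) gives convergence of the total
masses and of the integrals of all power-sum polynomials.
Lemma~\ref{lem:density} then gives (i).

(ii)$\Leftrightarrow$(iii).  The matrix exponential is continuous.  For the
converse we use the logarithmic series, a standard tool in the Markov
embedding problem \cite{IRW2001}.  If states are ordered by their number of
blocks, each $Q=Q_n^\Xi$ is triangular with nonpositive diagonal.  Its
eigenvalues therefore lie in $(-\infty,0]$.  On a complex neighborhood of this
half-line, $|1-e^{tz}|<1$ and $tz=-\sum_{k\ge1}(1-e^{tz})^k/k$.  The
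holomorphic functional calculus gives
\[
 tQ=-\sum_{k\ge1}\frac{(I-e^{tQ})^k}{k}.
\]
The map $A\mapsto\sum_kA^k/k$ is continuous on the open set of matrices with
spectral radius below one, so (iii) implies (ii).

(iii)$\Leftrightarrow$(iv).  Started from a partition with $b$ blocks, the
chain stays among its coarsenings.  These form a copy of $\cS_b$ on which the
generator is $Q_b^\Xi$; this is also the observation behind
\cite[Lemma~4.1]{Lenzi2026}.  Apart from entries that vanish for every $\Xi$,
the entries of the matrices $\exp(tQ_n^\Xi)$ are thus exactly the
probabilities \eqref{eq:Kingman}.  By \eqref{eq:W}, their convergence is
equivalent to convergence of the expectations of all power-sum monomials.
By Lemma~\ref{lem:density}, this is equivalent to (iv).
\end{proof}

\begin{corollary}[Recovery from one marked sum]
Let $X$ be a mark from Theorem~\ref{thm:main} or
Theorem~\ref{thm:moments}, and fix $t>0$.  Then
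$\Xi\mapsto\Law\bigl(\sum_jP_j^\Xi(t)X_j\bigr)$ embeds the finite
nonnegative measures on $\K$ topologically in $\cP(\R)$.
\end{corollary}

\begin{proof}
Compose the embedding of Theorem~\ref{thm:xi} with $T_X$.
\end{proof}

\appendix
\section{Determining marks with higher moments}\label{app:moments}

When $a>2$, a polynomial in $u$ dominates $\Psi_u$ near the origin.  We
split it off and again look for the first nonzero term.

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Choose an integer $M\ge1$ with $a=2M+1>q$, and let $X$ be the mark
associated with the measure $\nu_a$ in \eqref{eq:nu}.  Then $X\in L^q$ by
\eqref{eq:boundary}.  By Lemma~\ref{lem:operator}, it suffices to prove that
$T_X$ is injective.

Let $\widetilde C_x$ be the power series in \eqref{eq:C} with the terms
$k\le M$ deleted.  It belongs to the closed span $\widetilde\cE$ of
$(V_{2k})_{k>M}$.  Since $\sum_{k\ge1}1/(2k)!<1$, its norm is at most
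$x^{2M+2}$ for $0\le x\le1$, and at most $\|C_x\|+x^{2M}\le2x^{2M}$ for
$x\ge1$.  Thus
\begin{equation}\label{eq:C-tilde}
 \|\widetilde C_x\|\le2x^a\min\{x,1/x\},\qquad x>0.
\end{equation}
Define $\widetilde\Psi_u$, $\widetilde G_B$ and $\widetilde F_m$ by the
earlier formulas with $\widetilde C$ in place of $C$.  They belong to
$\widetilde\cE$, since \eqref{eq:C-tilde} and the finite $a$th moment of
$\nu_a$ give convergence in norm.  Using \eqref{eq:C-tilde} in the analogue of
\eqref{eq:Fm}, we get
\begin{equation}\label{eq:scale-tilde}
 \|\widetilde F_m-\widetilde G_{B_m}\|\le2^{a+3}m^22^{-m}\longrightarrow0.
\end{equation}
In particular, the $\widetilde F_m$ are uniformly bounded.  The deleted terms
form the polynomial
\[
 A_u=\Psi_u-\widetilde\Psi_u
 =\sum_{k=1}^M\frac{(-1)^{k+1}u^{2k}}{(2k)!}\,V_{2k}
   \int x^{2k}\,\nu_a(\dd x).
\]
Hence $e^{-A_u}=\sum_{d\ge0}u^dH_d$, with $H_d\in C(\K)$, $H_0=1$ and
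$\sum_d\|H_d\|<\infty$.

Suppose that $T_X(\mu)=T_X(\mu')$ and $\sigma=\mu-\mu'\ne0$.  At $u=1/L_m$,
formula \eqref{eq:cf} gives
\begin{equation}\label{eq:double}
 0=\sum_{d,n\ge0}w_m(d,n)\,\frac{(-1)^n}{n!}
      \int H_d\widetilde F_m^n\dd\sigma,
 \qquad w_m(d,n)=L_m^{-(d+an)}m^{-2n}.
\end{equation}
Call $(d,n)$ \emph{active} if
$\int H_dV_{2k_1}\cdots V_{2k_n}\dd\sigma\ne0$ for some
$k_1,\ldots,k_n>M$, the empty product being $1$.  As in \eqref{eq:lower},
inactive pairs contribute zero to \eqref{eq:double}.  By
Lemma~\ref{lem:density}, some pair $(0,n)$ is active.

Let $(d_0,n_0)$ be the active pair for which $(d+an,n)$ is lexicographically
least.  Any other active pair has either $d+an\ge d_0+an_0+1$, or
$d+an=d_0+an_0$ and $n>n_0$.  Uniformly over those pairs, therefore,
\[
 \frac{w_m(d,n)}{w_m(d_0,n_0)}
 \le\max\{m^{2n_0}/L_m,\ m^{-2}\}\longrightarrow0.
\]
Also, $\sum_{d,n}\|H_d\|\,\|\widetilde F_m\|^n/n!$ is bounded in $m$.
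Dividing \eqref{eq:double} by $w_m(d_0,n_0)$ now shows that
$\int H_{d_0}\widetilde F_m^{n_0}\dd\sigma\to0$.  Every list recurs
infinitely often, so \eqref{eq:scale-tilde} yields
\[
 \int H_{d_0}\widetilde G_B^{n_0}\dd\sigma=0\qquad\text{for every list }B.
\]
If $n_0=0$, this says that $(d_0,n_0)$ is inactive, a contradiction.  If
$n_0\ge1$, note that Lemma~\ref{lem:list} and its proof remain valid for
$\widetilde C$ and $\widetilde G$ when all $k_i>M$, since the required
coefficient of the power series is unchanged.  Applied to the signed measure
$H_{d_0}\sigma$, it again gives a contradiction.
\end{proof}

\end{document}
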